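# Inverse energy gap of the critical quantum Sherrington–Kirkpatrick model: exponential growth of all moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic annealing times are controlled by the inverse gap $\eta=1/\Delta$. Recent quantum Monte Carlo simulations [arXiv:2602.20108] indicated that, at the spin-glass quantum transition, $\eta$ has a fat tail in two dimensions, but finite variance and mean proportional to $N^{1/3}$ in the Sherrington–Kirkpatrick (SK) model. We prove that this behavior of the SK model cannot persist at large $N$. At the critical field $\Gamma_c$, every positive moment of $\eta$ grows exponentially with $N$. The tail index therefore vanishes, and nearby it is at most $C/\ln(1/|\Gamma-\Gamma_c|)$. The growth comes from samples whose coupling matrix has one eigenvalue at a distance $\varepsilon$ outside the semicircle. Their probability is $\exp[-O(\varepsilon^{3/2}N)]$, while critical fluctuations raise their tunnelling action to at least order $\varepsilon^{3/2}\ln(1/\varepsilon)N$. We also prove that spin-glass order makes the gap of typical samples stretched-exponentially small.

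---

*Introduction.* The adiabatic theorem ties the running time of a quantum annealer to the inverse energy gap [1]. For random problems, the whole distribution of this quantity matters, because a few slow instances can dominate the average. Bernaschi *et al.* [2] found a fat-tailed distribution at the quantum transition of the two-dimensional Edwards–Anderson model with binary couplings. Brodoloni, Astrakharchik, Giorgini and Pilati [3] confirmed this for Gaussian couplings and compared it with the SK model. For the latter, with $N\lesssim125$, they obtained a tail index above 2, a mean gap proportional to $N^{-0.32(1)}$, and a mean inverse gap proportional to $N^{0.33}$. They concluded that dense connectivity is favorable for annealing.

Earlier exact diagonalizations of small SK samples had suggested a power-law tail due to rare disorder configurations [4]. Bottlenecks inside the glass phase have been predicted for a related mean-field model [5]. Rigorous work has established variational formulas for the free energy [6], replica-symmetry breaking at weak transverse field [7], and its absence for $\Gamma>4$ [8]. These results do not describe the gap at the critical point.

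In this Letter, we prove that the tail index of the critical SK model is zero. As in the Griffiths–McCoy mechanism [9], we compare the probability of a rare sample with its tunnelling time, but the rare region is replaced by a rare eigenvalue. The probability exponent and the naive tunnelling action are both of order $\varepsilon^{3/2}N$, which would only give a finite index. We show that the action carries an additional divergent logarithm. It has the same origin as the logarithmic corrections predicted by Miller and Huse [10] and by Ye, Sachdev and Read [11]. The proofs use neither replicas nor numerical input.

*Models and methods.* The Hamiltonian is
$$
H(J)=-\Gamma\sum_{i}\sigma^x_i-\frac12\sum_{i,j}J_{ij}\sigma^z_i\sigma^z_j .\tag{1}
$$
Here $J$ is drawn from the Gaussian orthogonal ensemble (GOE), with variances $(1+\delta_{ij})/N$. Its diagonal only shifts the energy, so this is the model of Ref. [3]. We write $E_0(J)$ for the ground-state energy and $f_N(J)=(N\beta)^{-1}\ln\operatorname{Tr}e^{-\beta H(J)}$. By Gaussian concentration, $E_0/N$ and $f_N$ deviate from their means by more than $t$ with probability at most $2e^{-Nt^2}$. The letters $c,C$ denote positive absolute constants. "With high probability" refers to $N\to\infty$ with all other parameters fixed.

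At fixed $N$, all moments of $\eta$ are finite. Indeed, the ground-state amplitudes differ by at most a factor $(2\|H\|/\Gamma)^N$, and comparison with free spins gives $\Delta\ge2\Gamma(\Gamma/2\|H\|)^{2N}$. We therefore define the tail index through the large-$N$ limit:
$$
\alpha(\Gamma)=\sup\{p\ge0:\ \mathbb E\,\eta^p\text{ grows at most polynomially in }N\}.
$$
The scenario of Ref. [3] corresponds to $\alpha(\Gamma_c)\geq2$.

The critical field is defined by a single-spin problem. Let $s(\tau)=\pm1$ be a path on a circle of length $\beta\ge2$. Let $\mu$ be the path measure of one spin in the transverse field, with total mass $2\cosh\beta\Gamma$. For an even kernel $K\ge0$, set $k=\int K$ and
$$
F(K,h)=\frac1\beta\ln\int d\mu\,\exp\Big[\frac12\iint K(\tau-\tau')s(\tau)s(\tau')+h\int s\Big].
$$
This is a ferromagnetic Ising ring. Let $m_h$ be its magnetization, $G_h(\tau)$ its connected two-point function, and $T_K=G_0$. A star denotes convolution, and a hat denotes the Fourier transform at Matsubara frequencies.

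By Griffiths' inequality, iterating $K\mapsto T_K$ from $K=0$ converges to the smallest solution $Q_\Gamma$ of the paramagnetic equation $K=T_K$. The glass instability is located by the standard condition that the local susceptibility reaches 1 [10,12]:
$$
\Gamma_\beta=\inf\Big\{\Gamma:\int Q_\Gamma<1\Big\},\qquad \Gamma_c=\limsup_{\beta\to\infty}\Gamma_\beta .\tag{2}
$$
Numerically, $\Gamma_c\simeq1.5$ [10,13]. We write $Q$ for $Q_\Gamma$ at $\Gamma=\Gamma_\beta$.

Two tools convert an energy estimate into a statement about the gap distribution. The first is a version of Agmon's method [14]. It bounds the parity-odd gap, which is the one measured in Ref. [3].

**Lemma 1.** *Let $v$ be a unit vector with $N^{-1}\sum_ie^{Nv_i^2/4}\le2$. Suppose that $E_0(J-\theta vv^T)-E_0(J)\ge B$, where $0<64\theta\le B\le12\Gamma N$. If $S=B/\sqrt{96\Gamma\theta}\ge3$, then $\Delta\le3\Gamma e^{-S}$.*

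*Proof.* Let $\psi>0$ be the normalized ground state, and put $\varphi=\sum_iv_i\sigma_i^z$. The hypothesis gives $H-E_0\ge B-\theta\varphi^2/2$. For any real function $w$ of the spins,
$$
\langle w\psi|H-E_0|w\psi\rangle=\frac\Gamma2\sum_{\sigma,i}[w(\sigma)-w(\sigma^i)]^2\psi(\sigma)\psi(\sigma^i),\tag{3}
$$
where $\sigma^i$ has spin $i$ flipped. Set $r^2=B/\theta$, $a^2=B/(96\Gamma)$ and $\rho=e^{a(r-|\varphi|)_+}$.

Take $w=\rho-1$, which vanishes for $|\varphi|\ge r$. The left side of (3) is at least $(B/2)\|w\psi\|^2$. The right side is at most $2\Gamma\sum_i\sinh^2(av_i)\,\|\rho\psi\|^2$. Since $a^2\le N/8$, the condition on $v$ gives $\sum_i\sinh^2(av_i)\le6a^2$. Thus $\|(\rho-1)\psi\|\le\|\rho\psi\|/2$, and $\|\rho\psi\|\le2$. As $ar=S$, the region $|\varphi|\le r/2$ has weight at most $4e^{-S}$.

Now let $w$ be $4\varphi/r$ truncated to $[-1,1]$. The state $w\psi$ is odd, and its squared norm is at least $1-4e^{-S}$. Since $r\geq8$, only configurations with $|\varphi|\le r/2$ contribute to (3), which is then at most $(32\Gamma/r^2)\,4e^{-S}$. The variational principle concludes the proof. ∎

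The second tool is the large-deviation cost of an outlier [15]. Let $g$ be a standard Gaussian vector, $v=g/|g|$, and $\Pi=1-vv^T$. With an independent GOE matrix $W$, define
$$
J_\lambda=\lambda vv^T+\Pi W\Pi .
$$

**Lemma 2.** *Let $0<\varepsilon\le1$. Suppose that, with probability bounded away from zero, $J_\lambda$ belongs to a set $\mathcal A_N$ for all $\lambda\in[2+\varepsilon,2+2\varepsilon]$. Then $\Pr(J\in\mathcal A_N)\ge e^{-3\varepsilon^{3/2}N-o(N)}$.*

*Proof.* Separating one eigenpair in the GOE density gives
$$
\Pr(J\in\mathcal A_N)=e^{N/2+O(\ln N)}\int d\lambda\,e^{-N\lambda^2/4}\,\mathbb E\big[|\det(\lambda-W_\perp)|\,\mathbf 1(J_\lambda\in\mathcal A_N)\big],
$$
where $W_\perp$ is the compression of $W$ to $v^\perp$. Restrict $\lambda$ to the given interval. With high probability, $\|W_\perp\|\le2+\varepsilon/2$ and the semicircle law evaluates the determinant uniformly, up to $e^{o(N)}$. The resulting exponent is $-(N/2)\int_2^\lambda\sqrt{t^2-4}\,dt\ge-3\varepsilon^{3/2}N$. ∎

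*Results.* Our main result concerns the critical point and its neighborhood.

**Theorem 1.** *There are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $|\Gamma-\Gamma_c|\le\varepsilon^2$,*
$$
\Pr\Big(\Delta\le e^{-c\,\varepsilon^{3/2}\ln(1/\varepsilon)N}\Big)\ge e^{-3\varepsilon^{3/2}N-o(N)} .\tag{4}
$$
*Consequently, at $\Gamma_c$, for every $p>0$ there is $c_p>0$ such that $\mathbb E\,\eta^p\ge e^{c_pN}$ for all large $N$. Thus $\alpha(\Gamma_c)=0$. Near $\Gamma_c$, one has $\alpha(\Gamma)\le C/\ln(1/|\Gamma-\Gamma_c|)$.*

The proof compares the energies of $J_2$ and $J_{2+\varepsilon}$. Consider the single spin in a Gaussian field $h=\sqrt x\,g_1$, and define
$$
\bar G=\mathbb EG_h,\qquad\bar\chi=\int\bar G,\qquad q=\mathbb Em_h^2,\qquad u=\mathbb E\,g_1m_h=\sqrt x\,\bar\chi .
$$
The last identity is Gaussian integration by parts, and $u^2\le q$. Introduce the functional
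$$
\mathcal F_\lambda(K,x)=\mathbb EF(K,\sqrt x\,g_1)-\frac14\int K^2-\frac{x}{2(\lambda-k)} .\tag{5}
$$
Its paramagnetic value $f_0=\mathcal F_\lambda(Q,0)$ does not depend on $\lambda$. The following three estimates hold at $\Gamma=\Gamma_\beta$.

**Proposition 1.** *$\limsup_N\mathbb Ef_N(J)\le f_0$.*

**Proposition 2.** *Let $K\geq0$ be bounded, with $k\le1$ and $\int T_K<1$. For $\lambda\ge2$ and $x\ge0$, with high probability,*
$$
f_N(J_\lambda)\ge\mathcal F_\lambda(K,x)-\tfrac12(q-u^2)-o(1).
$$

**Proposition 3.** *For all small $\varepsilon$ and all $\beta\ge\beta_0(\varepsilon)$, some pair $(K,x)$ allowed in Proposition 2 satisfies*
$$
\mathcal F_{2+\varepsilon}(K,x)-\tfrac12(q-u^2)\ge f_0+c\,\varepsilon^2\ln(1/\varepsilon).
$$

Proposition 3 contains the logarithm and is proved in the End Matter. The other two are proved in the Supplemental Material.

*Proof of Theorem 1.* Choose $\beta\ge\beta_0(\varepsilon)$ with $1/\beta\le\varepsilon^2$ and $|\Gamma_\beta-\Gamma_c|\le\varepsilon^2$. First work at $\Gamma_\beta$. We use $0\le f_N+E_0/N\le(\ln2)/\beta$ and the fact that $E_0(J_\lambda)$ is nonincreasing in $\lambda$.

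With high probability, $-E_0(J_2)/N\le f_0+o(1)$. Otherwise, along a subsequence, this bound would fail by a fixed $t>0$ with probability bounded away from zero. It would then fail for every $J_\lambda$ with $\lambda\ge2$. By Lemma 2, a GOE sample would violate it with probability at least $e^{-\delta N}$, for any $\delta>0$. This contradicts Proposition 1 and Gaussian concentration.

Propositions 2 and 3 bound $-E_0(J_{2+\varepsilon})$ from below. Moreover, $E_0/N$ is 1-Lipschitz in $\Gamma$. For $|\Gamma-\Gamma_c|\le\varepsilon^2$ and small $\varepsilon$, we thus have with high probability
$$
E_0(J_2)-E_0(J_{2+\varepsilon})\ge N\big[c\,\varepsilon^2\ln(1/\varepsilon)-6\varepsilon^2\big]\ge c'\varepsilon^2\ln(1/\varepsilon)N .
$$
The vector $v$ satisfies the condition of Lemma 1 with high probability. That lemma, with $\theta=2\varepsilon$, then applies to every $J_\lambda$ with $\lambda\in[2+\varepsilon,2+2\varepsilon]$. It gives $S\ge c\,\varepsilon^{3/2}\ln(1/\varepsilon)N$, and Lemma 2 yields (4). Hence
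$$
\liminf_N N^{-1}\ln\mathbb E\,\eta^p\ge\varepsilon^{3/2}\,[\,cp\ln(1/\varepsilon)-3\,].
$$
At $\Gamma_c$, the right side is positive for any $p>0$ once $\varepsilon$ is small enough. Away from $\Gamma_c$, take $\varepsilon=|\Gamma-\Gamma_c|^{1/2}$. ∎

On the glass side, small gaps are no longer rare. Let $q_N=N^{-2}\sum_{ij}\langle\sigma_i^z\sigma_j^z\rangle^2$ be the ground-state spin-glass order parameter.

**Theorem 2.** *For any $\Gamma,q_0,\delta>0$ and all large $N$,*
$$
\Pr\Big(q_N\ge q_0\ \text{ and }\ \Delta>3\Gamma e^{-(q_0/40)\sqrt{\delta N/\Gamma}}\Big)\le\frac{50\,\delta}{q_0^2}.
$$

Thus $\alpha(\Gamma)=0$ also wherever $\mathbb Eq_N$ stays bounded away from zero. The proof is in the End Matter.

*Discussion.* We have shown that all-to-all connectivity does not remove the fat tail of the inverse gap. At the critical point, even the mean of $\eta$ grows exponentially. The law $\mathbb E\eta\propto N^{1/3}$ and the tail index above 2 reported in Ref. [3] therefore cannot describe the large-$N$ limit.

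This does not contradict the data of Ref. [3], since we do not estimate the size at which the growth sets in. Heuristically, inserting the edge scale $\varepsilon\sim N^{-2/3}$ in (4) suggests an effective index that decreases only as $1/\ln N$. Such a drift would be hard to distinguish from saturation. It could be tested by sampling the matrices $J_\lambda$ with the weight given in Lemma 2.

Theorem 1 is compatible with a typical or mean critical gap of order $N^{-1/3}$, which we neither prove nor exclude. Theorem 2 assumes spin-glass order, and we have not shown that order exists at every $\Gamma<\Gamma_c$. Both theorems concern the unrestricted gap. The parity-even gap, which governs exactly symmetric annealing, requires a separate analysis.

---

## End Matter

### Energy gained from the outlier

We need two facts about the single-spin problem, both proved in the Supplemental Material. Their constants do not depend on $\beta$.

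**Lemma 3.** *Let $K\ge0$ be bounded and $T=T_K$. The following hold, with the bounds involving $C$ restricted to $\Gamma\le2$.*

*(a) For a variation $\delta K\ge0$,*
$$
\delta T=T*\delta K*T-U,\qquad0\le U\le C\Big[\int\delta K\,(T*T)\Big]\,T*T .
$$

*(b) $0\le T-G_h\le Cm_h^2\,T*T$.*

*(c) For $0\le K'\le K$,*
$$
G_h\le(1-m_h^2)\,T_{K'}+T_{K'}*(K-K')*G_h .
$$

**Lemma 4.** *One has $1/2\le\Gamma_\beta\le2$ and $\int Q=1$. The function $Q$ decreases on $[0,\beta/2]$. Moreover,*
$$
0\le1-\hat Q(\omega)\le C|\omega|,\qquad Q(\tau)\le C/\tau^2\quad(0<\tau\le\beta/2),\qquad Q(\tau)\ge c/\tau^2\quad(1\le\tau\le c\beta).
$$

To prove Proposition 3, we remove the slow part of the kernel $Q$ and replace it with a static field. Since $1-\hat Q\lesssim|\omega|$, this can be done cheaply over a logarithmic range of time scales.

*Choice of the kernel.* Fix a small constant $\gamma>0$, and then take $\varepsilon$ small. Set $L=\varepsilon^{-1/2}$, $\ell=\varepsilon^{-1/4}$ and
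$$
D(\tau)=\gamma\varepsilon\int_\ell^L\mathbf 1(|\tau|<r)\frac{dr}r,\qquad A=D(0)=\frac\gamma4\,\varepsilon\ln\frac1\varepsilon,\qquad d=\int D=2\gamma\varepsilon(L-\ell).
$$
Then $d\le2\gamma\sqrt\varepsilon$ and $\varepsilon\ll A\ll d$. The function $D$ equals $A$ on $|\tau|\le\ell$, and $D\le\gamma/\tau^2$ for $\ell\le|\tau|\le L$. Lemma 4 therefore gives $D\le Q$ for small $\gamma$ and $\beta\ge CL$.

The transform $\hat D(\omega)=2\gamma\varepsilon\int_\ell^L\sin(\omega r)\,dr/(\omega r)$ is bounded by $C\gamma\varepsilon\min\{L,|\omega|^{-1},(\ell\omega^2)^{-1}\}$. Hence
$$
0\le\int D\,(D-Q*D*Q)=\frac1\beta\sum_\omega(1-\hat Q^2)\hat D^2\le C\gamma^2\varepsilon^2\ln\frac L\ell=C\gamma\varepsilon A .\tag{6}
$$

For $0\le t\le1$, let $K_t=Q-tD$, $T_t=T_{K_t}\le Q$ and $\chi_t=\int T_t$. By Lemma 3(a),
$$
\partial_tT_t=-T_t*D*T_t+U_t,\qquad0\le U_t\le CA\,T_t*T_t .
$$
Integrating over $\tau$ shows that $d-CA\le\partial_t(1/\chi_t)\le d$. Therefore
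$$
1+td-CA\le1/\chi_t\le1+td .\tag{7}
$$
In particular $\chi_1<1$, so $K_1$ is allowed in Proposition 2.

*Choice of the field.* Let $\Phi(t)=\max_{x\ge0}\mathcal F_{2+\varepsilon}(K_t,x)$, so that $\Phi(0)\ge f_0$. The functional tends to $-\infty$ as $x\to\infty$. Its $x$-derivative is $\frac12[\bar\chi-(1+\varepsilon+td)^{-1}]$, which is positive at $x=0$ by (7). Any maximizer thus satisfies
$$
\bar\chi=(1+\varepsilon+td)^{-1}.\tag{8}
$$
From now on, $\bar G,\bar\chi,q,u$ refer to such a maximizer.

Lemma 3(c) with $K'=K$ gives $q\chi_t\le\chi_t-\bar\chi$. By (7) and (8), it follows that $q\le CA$, and then $x=u^2/\bar\chi^2\le CA$. Since $|m_h|\le|h|$, integrating Lemma 3(b) over $\tau$ and $h$ gives $|m_h-\chi_th|\le C|h|^3$. Consequently,
$$
q-u^2=\min_b\mathbb E(m_h-bg_1)^2\le Cx^3\le CA^3 .\tag{9}
$$

*The gain.* The function $\Phi$ is Lipschitz. At almost every $t$, its derivative is the partial derivative of (5) at the maximizer. Using (8),
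$$
\Phi'(t)=-\frac12\int D\,(\bar G-K_t)-\frac d2(q-u^2).\tag{10}
$$
Write $\bar G-K_t=t(D-Q*D*Q)+Y$, where
$$
Y=(\bar G-T_t)+\int_0^tU_r\,dr+\int_0^t(Q*D*Q-T_r*D*T_r)\,dr .
$$
By Lemma 3, the first two terms are bounded in absolute value by $CA\,Q*Q$. By Lemma 4, their mass outside $|\tau|\le\ell$ is at most $CA/\ell$. The third term is nonnegative, with mass $d\int_0^t(1-\chi_r^2)\,dr\le d^2$. Since $D-Q*D*Q$ has zero integral, (8) gives
$$
\int Y=\bar\chi-(1-td)\le-\varepsilon+(\varepsilon+d)^2 .
$$
Because $0\le D\le A$, with $D=A$ on $|\tau|\le\ell$,
$$
\int DY\le A\int Y+A\int_{|\tau|>\ell}|Y|\le-\varepsilon A\,[1-C\gamma^2-o(1)]
$$
as $\varepsilon\to0$, uniformly in $t$ and $\beta$. Together with (6) and (9), this gives $\Phi'(t)\ge\varepsilon A/4$ for small $\gamma$ and then small $\varepsilon$. At $t=1$ we obtain
$$
\mathcal F_{2+\varepsilon}(K_1,x)-\tfrac12(q-u^2)\ge f_0+\frac{\varepsilon A}4-CA^3\ge f_0+\frac\gamma{20}\,\varepsilon^2\ln\frac1\varepsilon .
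$$
This proves Proposition 3. ∎

### The gap in the presence of spin-glass order

We prove Theorem 2 by showing that a competing state is unlikely to lie very close to the ground state, in the spirit of Wegner's estimate [16].

Let $M_{ij}=\langle\sigma_i^z\sigma_j^z\rangle$, and suppose that $q_N\ge q_0$. The ground-state average of $\sigma^TM\sigma$ is $N^2q_N$. Hence some $v$ with entries $\pm N^{-1/2}$ satisfies $v^TMv\ge q_0N$. Put $\theta=\delta/N$. Let $\psi'$ be the ground state of $H(J-\theta vv^T)$, with correlation matrix $M'$.

If $v^TM'v\ge q_0N/2$, using $\psi'$ as a trial state for $H(J)$ gives
$$
E_0(J-\theta vv^T)-E_0(J)\ge\delta q_0/4 .
$$
Lemma 1 then yields the stated gap bound.

Call the remaining samples with $q_N\ge q_0$ exceptional. For them, $\|M'-M\|_F\ge q_0N/2$, and the energy of $\psi'$ in $H(J)$ exceeds $E_0(J)$ by at most $\delta/2$. Let $W$ be an independent GOE matrix and $t=3\delta/(q_0\sqrt N)$. Define
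$$
X=E_0(J)-E_0(J+tW)-\tfrac t2\operatorname{Tr}WM .
$$
The variational principle gives $X\ge0$ for every sample. For exceptional samples, it also gives $X\ge\frac t2\operatorname{Tr}W(M'-M)-\delta/2$. Given $J$, the first term is a centered Gaussian with standard deviation at least $\delta$. Thus $\mathbb E_WX\ge0.19\,\delta$ on exceptional samples.

On the other hand, $J+tW$ has the same law as $\sqrt{1+t^2}\,J$. Therefore $\mathbb EX\le t^2N\,\mathbb E\|J\|/4\le9\delta^2/q_0^2$. Exceptional samples thus have probability at most $50\delta/q_0^2$. ∎

---

## Supplemental Material

This supplement proves Lemmas 3 and 4 and Propositions 1 and 2.

### Correlation inequalities for one spin

Discretize time with step $a$. The single-spin model becomes a finite Ising ferromagnet. It has bonds $a^2K(\tau-\tau')$ and additional nearest-neighbor bonds $K_0$, with $e^{-2K_0}=\tanh a\Gamma$. We prove Lemma 3 uniformly in $a$, and then let $a\to0$.

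Write $\langle12\rangle$ for the zero-field correlation between $\tau_1$ and $\tau_2$. Write $\langle12\rangle_V$ for the same quantity in the model restricted to a set $V$, taken to be zero unless both points belong to $V$. For two independent random currents, call an edge open if their sum on it is positive. We use four standard consequences of the switching lemma [17].

1. With sources $\{\tau_1,\tau_2\}$ and $\emptyset$, the point $\tau$ is connected to $\tau_1$ with probability $T(\tau_1-\tau)T(\tau-\tau_2)/\langle12\rangle$.
2. The fourth cumulant is $U_4=-2\langle34\rangle\,\mathbb E[\langle12\rangle-\langle12\rangle_V]$. Here $V$ is the complement of the cluster of $\tau_3$, for sources $\{\tau_3,\tau_4\}$ and $\emptyset$.
3. Represent a field $h\ge0$ by a ghost vertex. Let $V$ be the complement of its cluster, for two sourceless currents. Then $G_h(\tau_1-\tau_2)=\mathbb E\langle12\rangle_V$ and $\Pr(\tau\notin V)=m_h^2$.
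4. Let the first current have sources $\{\tau_1,\tau_2\}$, and let the second be sourceless and live on a subgraph. The subgraph correlation divided by $\langle12\rangle$ is the probability that open edges of the subgraph connect $\tau_1$ to $\tau_2$.

By fact 4, $\langle12\rangle-\langle12\rangle_V$ lies between zero and $\langle12\rangle$ times the probability that the cluster in fact 1 meets $V^c$.

Divide the circle into intervals $I$ of length between $1/2$ and $1$. Given the parities of both currents, the edges are open independently. Each $K_0$ edge is closed with probability at most $1/\cosh^2K_0\le4a\Gamma$. All such edges in $I$ are therefore open with probability at least $c$. Harris' inequality then shows, for each cluster in facts 1–3 and every $\tau\in I$, that
$$
\Pr(\text{cluster meets }I)\le C\Pr(\tau\in\text{cluster}).
$$
A union bound over the intervals gives, for either choice of $V$,
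$$
0\le\langle12\rangle-\mathbb E\langle12\rangle_V\le C\int d\tau\,T(\tau_1-\tau)T(\tau-\tau_2)\Pr(\tau\notin V).
$$
With fact 3, this is part (b). With facts 1 and 2, it gives the tree bound
$$
0\le-U_4\le C\int d\tau\prod_{j=1}^4T(\tau_j-\tau).
$$
Part (a) follows because $\delta T=T*\delta K*T+\frac12\iint\delta K(\tau_3-\tau_4)\,U_4$.

For part (c), treat $K-K'$ as additional parallel edges, and apply fact 4 to the subgraph $K'$. If its open edges do not connect $\tau_1$ to $\tau_2$, the first current uses an additional edge $(\tau_3,\tau_4)$ with $\tau_3$ connected to $\tau_1$ in the subgraph. Remove one unit of current from this edge, and switch the sources $\{\tau_1,\tau_3\}$ to the second current. This gives the Simon–Lieb-type inequality [18]
$$
\langle12\rangle^K\le\langle12\rangle^{K'}+\iint\langle13\rangle^{K'}(K-K')(\tau_3-\tau_4)\langle42\rangle^K .
$$
Apply it inside the set $V$ of fact 3. Bound $\langle12\rangle_V^{K'}$ by $\mathbf 1(\tau_1\in V)\,T_{K'}$ and $\langle13\rangle^{K'}_V$ by $T_{K'}$, and average over $V$. Negative fields follow by symmetry. ∎

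### The critical autocorrelation function

The decay $Q\sim\tau^{-2}$ was predicted in Refs. [10,11]. We prove the bounds stated in Lemma 4.

*Location of $\Gamma_\beta$.* The free susceptibility is $\int T_0=\tanh(\beta\Gamma)/\Gamma$. It exceeds 1 for $\Gamma\le1/2$. If $\Gamma>2$ and $k\le1$, the inequality $U\ge0$ in Lemma 3(a) gives $\int T_K\le1/(\Gamma-1)<1$. Hence $1/2\le\Gamma_\beta\le2$.

The function $\int Q_\Gamma$ is nonincreasing and is a supremum of continuous functions of $\Gamma$. Thus $\int Q\le1$. Suppose the inequality were strict. Lemma 3(c) would give
$$
T_{Q+t}\le Q+t\int Q\int T_{Q+t}<Q+t
$$
for a small constant $t>0$. This would persist at slightly smaller $\Gamma$ and keep the iterates below $Q+t$, whose integral is less than 1. That contradicts (2), so $\int Q=1$.

*Spectral representation.* Consider mixtures of the kernels
$$
k_E(\tau)=\frac{\cosh E(\beta/2-\tau)}{\cosh(E\beta/2)},\qquad0\le\tau\le\beta .
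$$
Such a mixture is the thermal covariance of an oscillator bath. For such $K$, the function $T_K$ is a thermal autocorrelation in a spin–boson system, and so is again such a mixture. Continuous mixtures are handled by approximation. The bound $T_K\ge T_0\ge e^{-2\Gamma|\tau|}$ ensures that the property passes to the limit $Q$.

Hence $Q$ decreases on $[0,\beta/2]$, $Q(\tau)\le1/(2\tau)$, and $y(\omega)=1-\hat Q(\omega)$ lies in $[0,1]$.

*Upper bounds.* Let $\Lambda=\max_{\tau\le\beta/2}\tau^2Q(\tau)$, which is finite at fixed $\beta$. For $0\le r\le\beta/2$, put $K^r=Q\,\mathbf 1(|\tau|<r)$ and $T^r=T_{K^r}\le Q$. Fix $\omega$ and define
$$
y_r=\hat K^r(0)-\hat K^r(\omega),\qquad Y_r=\frac1{\hat T^r(\omega)}-\frac1{\hat T^r(0)}-y_r .
$$
Then $0\le y_r\le\min\{2,\Lambda r\omega^2\}$. The free spin gives $Y_0=\omega^2/(4\Gamma\tanh\beta\Gamma)$.

Apply Lemma 3(a) to the variation in $r$. Its remainder satisfies $\hat U(\omega)\le\hat U(0)\le Cw_r$, where $w_r=Q(r)\,(Q*Q)(r)$. Monotonicity of $Q$ gives $(Q*Q)(r)\le\min\{1,2/r\}$, so $\int(1+r)\,w_r\,dr\le C$. Moreover,
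$$
\partial_rY_r=\frac{\hat U(\omega)}{\hat T^r(\omega)^2}-\frac{\hat U(0)}{\hat T^r(0)^2}\le Cw_r\,(Y_r+y_r)\Big[\frac1{\hat T^r(\omega)}+\frac1{\hat T^r(0)}\Big].
$$
As long as $Y_r\le1$, the bracket is bounded, because $\hat T^r(0)\ge\int T_0\ge c$. Gronwall's inequality then gives $Y_r\le C_1(1+\Lambda)\omega^2$. If this bound is less than 1, it holds by continuity up to $r=\beta/2$. There $Y=y^2/(1-y)\ge y^2$. If the bound is at least 1, use $y\le1$. In both cases,
$$
y(\omega)^2\le C_1(1+\Lambda)\,\omega^2 .
$$

Given $\tau\le\beta/2$, choose a Matsubara frequency with $\pi/2\le\omega\tau\le\pi$. Monotonicity gives $y(\omega)\ge2(1-2/\pi)\,\tau Q(\tau)$. Therefore $\Lambda\le C\sqrt{1+\Lambda}$, so $\Lambda\le C$. Both upper bounds follow.

*Lower bound.* Let $\zeta$ be the bath coordinate that generates the kernel $Q$. Given the spin path, $\zeta$ is Gaussian with mean $Q*s$ and covariance $Q$. The autocorrelation $\Psi(\tau)$ of the Hermitian operator $2\sigma^z-\zeta$ is nonnegative, and
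$$
\hat\Psi=\hat Q+(2-\hat Q)^2\hat Q=2-y^2-y^3 .
$$
Since $\hat Q\le\hat\Psi\le5\hat Q$, we have $\Psi(0)\ge1$ and $\Psi(0)-\Psi(\tau)\le5[1-Q(\tau)]\le20|\tau|$. Thus, for $|\omega|\le1$,
$$
2y^2\ge y^2+y^3=\int\Psi(\tau)(1-\cos\omega\tau)\,d\tau\ge c\,\omega^2 .
$$

For $0<\omega\le1$, split the integral defining $y$ at $b/\omega$ and $1/(b\omega)$. This gives
$$
c\,\omega\le y(\omega)\le5\Lambda b\,\omega+\frac{4\,Q(b/\omega)}{b\,\omega}.
$$
For a small constant $b$, we obtain $Q(b/\omega)\ge c\,\omega^2$. For $1\le\tau\le c\beta$, choose a Matsubara frequency in $[b/(2\tau),b/\tau]$. Monotonicity gives $Q(\tau)\ge c/\tau^2$. ∎

### Free energy of typical samples

We prove Proposition 1. Throughout, $\beta$ is fixed and $\Gamma=\Gamma_\beta$. For two configurations of $N$ paths, let
$$
R_{ss'}(\tau,\tau')=N^{-1}\sum_is_i(\tau)s_i'(\tau').
$$
Norms of kernels are Hilbert–Schmidt norms unless stated otherwise. The Gaussian action $\frac12\int s^TJs$ has covariance $(N/2)\|R_{ss'}\|^2$.

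*A small perturbation.* Fix a small $\rho>0$. Add longitudinal fields $hg_i$, with $0<h<\rho$. Also couple each spin to its own oscillators, with covariances $k_{2j-1}$ and couplings $0<b_j<\rho2^{-j}$, for $j\ge1$. This adds the single-spin kernel $\sum_jb_j^2k_{2j-1}$ and changes $f_N$ by $O_\beta(\rho)$.

Pass to a subsequence realizing the limit superior in Proposition 1. By equicontinuity, along a further subsequence the perturbed $\mathbb Ef_N$ converges to a function $f(h,b)$. This function is convex in each variable.

*The local susceptibility is at most 1.* We use the link between susceptibility and ferromagnetic instability [19]. For $0<\theta<1$ and $v$ uniform on the sphere, the law of $J+\theta vv^T$ is contiguous to that of $J$ [20]. That is, events of vanishing GOE probability also have vanishing probability under the spiked law. By concentration, both ensembles have the same limiting free energy.

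For $v=g/|g|$, we have
$$
\frac\theta2(v\cdot s)^2\ge h\,g\cdot s-\frac{h^2|g|^2}{2\theta}.
$$
Letting $\theta\uparrow1$ gives $f(h,b)\le f(0,b)+h^2/2$. For every $b$, a set of $h\in(0,\rho)$ of positive measure therefore satisfies $\partial_hf\le h$. By Fubini's theorem, we can choose such a point $(h,b)$ at which all partial derivatives exist.

Let $G_N$ be the connected spin autocorrelation, averaged over sites and disorder. It is nonnegative by the spectral representation. Integration by parts gives $\partial_h\mathbb Ef_N=h\int G_N$. Convexity then implies
$$
\mathbb E\langle R_{ss}\rangle=G_N(\tau-\tau')+\text{a nonnegative constant},\qquad\limsup_N\int G_N\le1 .\tag{S1}
$$

*The self-overlap concentrates.* Replace $b_j$ by $b_j+t\phi(\tau)$, where $\phi$ is a step function. This adds $Ntb_jO+O(Nt^2)$ to the action, with
$$
O=\iint\phi(\tau)\,k_{2j-1}(\tau-\tau')\,R_{ss}(\tau,\tau').
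$$
Hölder's inequality for traces bounds the logarithm of the new partition function by the time average of the static ones. Hence, in probability as $N\to\infty$,
$$
N^{-1}\ln\langle e^{Ntb_jO}\rangle\le t\,\partial_{b_j}f\int\phi+o(t)+o_N(1)
$$
for both signs of $t$. By Markov's inequality, $b_jO$ converges in probability, under disorder and Gibbs averaging, to $\partial_{b_j}f\int\phi$.

The $f$-sum rule bounds the mean diagonal element of $R_{ss}$ at frequency $\omega\neq0$ by $4\Gamma/\omega^2$. The positive operators $R_{ss}$ are therefore tight in Hilbert–Schmidt norm. For any limit $\bar R$, the integral $\int k_{2j-1}(t)\bar R(\tau,\tau+t)\,dt$ is a deterministic constant independent of $\tau$.

The kernels $k_{2j-1}$ span the odd polynomials in $\cosh(\beta/2-t)$, which are dense among even continuous functions on the circle. Put $w(\tau,t)=\bar R(\tau,\tau+t)$. By symmetry of $\bar R$, the sum $w(\tau,t)+w(\tau-t,t)$ is a deterministic function of $t$ alone. Fourier transformation in $\tau$ gives $(1+e^{-i\omega t})\hat w(\omega,t)=0$ for $\omega\ne0$.

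Thus $\bar R$ is deterministic and translation invariant, and $R_{ss}\to\bar R$ in probability. By (S1), we can write $\bar R=K+x$ with $K\ge0$, a constant $x\ge0$, and $k\le1$, where either $x=0$ or $k=1$.

*Interpolation.* Restrict the path integral to $\|R_{ss}-\bar R\|\le\delta$, and remove the perturbation. This changes the limiting free energy by $O_\beta(\rho)$. Following Guerra [21], interpolate between $\frac12\int s^TJs$ and $\sqrt x\sum_ig_i\int s_i$. The derivative of the mean logarithm of the restricted partition function is
$$
\frac N4\,\mathbb E\big\langle\|R_{ss}-x\|^2-\|R_{ss'}-x\|^2\big\rangle\le\frac N4(\|K\|+\delta)^2 .
$$
On the restricted set,
$$
\frac12\sum_i\iint Ks_is_i=\frac{N\beta}2\Big(\int K^2+xk\Big)+O_\beta(N\delta).
$$
Add and subtract this term in the decoupled system, and drop the restriction. Letting $\delta\to0$ gives
$$
\limsup_N\mathbb Ef_N\le\mathbb EF(K,\sqrt x\,g_1)-\frac14\int K^2-\frac{xk}2+O_\beta(\rho)=\mathcal F_2(K,x)+O_\beta(\rho).
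$$
Since $\rho$ is arbitrary, it remains to show that $\mathcal F_2\le f_0$ on the set $K\ge0$, $k\le1$, $x\ge0$.

*The maximum of $\mathcal F_2$.* The bound $F(K,h)\le F(0,0)+k/2+|h|$ confines maximizing sequences to bounded $x$ and bounded $\int K^2$. Since $F$ is weakly continuous in $K\in L^2$, a maximizer exists. Its optimality conditions are
$$
\bar\chi\le\frac1{2-k}\quad(\text{with equality if }x>0),\qquad K=(\bar G+q-u^2-\nu)_+ ,
$$
where the multiplier $\nu\ge0$ vanishes if $k<1$. In particular, $K$ is bounded.

Suppose that $k<1$. If $x>0$, then $K\ge\bar G$ gives $k\ge1/(2-k)$, which is false. If $x=0$, then $K=T_K$, so $K\ge Q$ and $k\ge1$. Hence $k=1$.

If $x=0$, we now have $K\le T_K$ and $\int T_K\le1$. This forces $K=T_K\ge Q$, and thus $K=Q$.

If $x>0$, then $\bar\chi=k=1$ forces $K=\bar G$, and $q>0$. Put $D=(K-Q)_+$. Lemma 3(c) with $K'=\min(K,Q)$ gives
$$
K\le(1-q)Q+Q*D*K .
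$$
If $D=0$, integration yields $1\le1-q$. Otherwise, $D<Q*D*K$ wherever $D>0$, and integration yields $\int D<\int D$. Both are impossible. The maximizer is therefore $(Q,0)$. ∎

### Free energy of samples with an outlier

We prove Proposition 2 by a second-moment argument at fixed self-overlap. Related bounds without an outlier appear in Ref. [8].

Condition on a typical $g$. Let $\mathsf P$ be the product of the single-spin Gibbs measures with kernel $K$ and fields $\sqrt x\,g_i$. Write $s_i=m_i+\xi_i$, where $m_i$ is the mean under $\mathsf P$, and put $\chi=\int T_K<1$.

The Ding–Song–Sun inequality [22] states that, in a finite Ising ferromagnet with arbitrary real fields, each connected pair correlation is at most its zero-field value. It is also nonnegative by the FKG inequality. In the continuum limit, the single-spin covariance in any time-dependent field therefore has operator norm at most $\chi$. Integrating twice gives, for every real $\phi\in L^2$,
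$$
\mathbb E_{\mathsf P}\exp\int\phi\,\xi_i\le\exp\Big(\frac\chi2\int\phi^2\Big).\tag{S2}
$$

Let $\Pi'$ project onto the orthogonal complement of $g$ and $m$. The difference $\Pi W\Pi-\Pi'W\Pi'$ has zero mean given $\Pi'W\Pi'$. By convexity of $f_N$, it suffices to bound the mean free energy for $\lambda vv^T+\Pi'W\Pi'$.

Fix $\delta>0$. Let $\xi^<$ be the projection of $\xi$ onto the $n$ lowest real Fourier modes, with $n$ large but independent of $N$. Let $\mathcal G$ be the event that
$$
\|R_{\xi\xi}-\bar G\|\le\delta,\qquad\int|\xi-\xi^<|^2\le\delta^2N,\qquad\int|(1-\Pi')\xi|^2\le\sqrt N .
$$
Independence and the law of large numbers give $\mathsf P(\mathcal G)\to1$. The event does not depend on $W$.

On $\mathcal G$, and for $\|W\|\le3$, the SK action minus the single-spin action defining $\mathsf P$ equals
$$
N\beta\Big[\frac{\lambda u^2}2-\sqrt x\,u-\frac12\int K\bar G-\frac{kq}2\Big]+\frac12\int\xi^{<T}W\xi^<+O(N\delta)+o(N).\tag{S3}
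$$
Constants in the error terms may depend on the fixed parameters. Define
$$
X=\mathbb E_{\mathsf P}\Big[\mathbf 1_{\mathcal G}\exp\Big(\frac12\int\xi^{<T}W\xi^<-\frac N4\|R_{\xi^<\xi^<}\|^2\Big)\Big].
$$
Then $\mathbb E_WX\to1$, and
$$
\mathbb E_WX^2=\mathbb E_{\mathsf P\otimes\mathsf P}\Big[\mathbf 1_{\mathcal G\times\mathcal G}\exp\Big(\frac N2\|R_{\xi^<\xi'^<}\|^2\Big)\Big].
$$
Fix $\xi\in\mathcal G$ and drop the restriction on $\xi'$. Linearize the square with an $n\times n$ Gaussian matrix, and apply (S2) to each $\xi'_i$. The average over $\xi'$ is at most
$$
\det\big(1-\chi R_{\xi^<\xi^<}\big)^{-n/2}\le[1-\chi(\chi+\delta)]^{-n^2/2}.
$$
For small $\delta$, this is finite and independent of $N$. By the Paley–Zygmund inequality, $X\ge1/2$ with probability bounded away from zero.

On $\mathcal G$, we have $\|R_{\xi^<\xi^<}\|^2=\beta\int\bar G^2+O(\delta)$. Combine this with (S3), use Gaussian concentration conditional on $g$, and let $\delta\to0$. With high probability,
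$$
f_N(J_\lambda)\ge\mathbb EF(K,\sqrt x\,g_1)+\Big[\frac14\int\bar G^2-\frac12\int K\bar G\Big]+\Big[\frac{(\lambda-k)u^2}2-\sqrt x\,u\Big]-\frac k2(q-u^2)-o(1).
$$
Completing the squares bounds the two brackets below by $-\frac14\int K^2$ and $-x/[2(\lambda-k)]$, respectively. Since $k\le1$, Proposition 2 follows. ∎
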